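\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lyapunov exponents without multiscale analysis]{Positivity of Lyapunov exponents from an initial scale estimate, without multiscale analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Kr\"uger showed by multiscale analysis that decay of the Green's function at one
 scale makes the Lyapunov exponent of an ergodic Schr\"odinger operator positive
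 for most energies, and for all energies if a Wegner estimate holds. A short proof
 with better constants is given. It follows one solution in steps of fixed length
 and controls the resonances by Boole's lemma.
\end{abstract}

\maketitle

\section{Introduction}

A discrete Schr\"odinger operator in one dimension acts by
\be
 Hu(n) = u(n+1) + u(n-1) + V(n) u(n),
\ee
where the potential $V$ is real. The growth of solutions of $Hu = Eu$ is governed by the matrices
\be
 A(E,N) = \prod_{n=1}^{N} \begin{pmatrix} V(N-n) - E & -1 \\ 1 & 0 \end{pmatrix}.
\ee
In the ergodic setting one takes $V_\omega(n) = f(T^n\omega)$, where $T$ is a measure preserving map of a probability space $(\Omega,\mu)$ and $f:\Omega\to\R$ is bounded and measurable. The Lyapunov exponent
\be
 L(E) = \lim_{N\to\infty} \frac{1}{N} \int_\Omega \log\|A_\omega(E,N)\| \, d\mu(\omega)
\ee
then exists by subadditivity. We only use $n \geq 0$, and $T$ need not be invertible or even ergodic.

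The main theorem of Kr\"uger \cite{kr} is a criterion for $L(E) > 0$ that is independent of the dynamics. If the Green's function of an interval of length about $2K$ decays at rate $\gamma$ with good probability, then $L(E)$ is nearly $\gamma$ or larger, outside an exponentially small set of energies. His proof is an induction over scales. At each scale he regroups the intervals, subdivides the energy interval, and discards the pieces containing too many eigenvalues.

Our purpose is to prove this theorem without the induction. We follow the Dirichlet solution $u$ along the sites $K, 2K, 3K, \dots$. Where the Green's function decays, $u$ grows by the factor $\E^{\gamma K}$, unless it has just dropped by that factor. The size of a drop is a single entry of the Green's function of a long interval. By Boole's lemma, such an entry exceeds $t$ on a set of energies of measure at most $4/t$, \emph{whatever the length of the interval}. Counting eigenvalues, in contrast, loses a factor of the length, and this is why \cite{kr} has to proceed scale by scale.

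The ingredients are classical. The resolvent identity is used as in the work of Fr\"ohlich and Spencer \cite{fs}. The level set estimate is due to Boole \cite{bo} and Loomis \cite{lo}, and it is a familiar tool for random operators, see \cite{aw}. Removing energies by Markov's inequality is taken from \cite{kr}, where similar methods are attributed to Bourgain \cite{b}. The closest other works known to us are those of Surace \cite{su} and of Shamis and Spencer \cite{ss}. Surace bounds the measure of $\{E : L(E) = 0\}$ when $|V - E| \geq \zeta > 2$ on long, regularly recurring stretches. Shamis and Spencer integrate the Thouless formula in the energy, and their input is a bound on the density of states. A different finite scale scheme, for strongly mixing potentials, is given in \cite{bb}. We know of no earlier proof of Kr\"uger's criterion along the present lines.

\section{The doubling map and the skew-shift}

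The motivating examples in \cite{kr} are the doubling map $\omega \mapsto 2\omega$ on $\T$ and the skew-shift $(x,y) \mapsto (x + \theta, x+y)$ on $\T^2$, with potential $\lambda f(T^n\omega)$. For the doubling map, positivity is known at small coupling by Chulaevsky and Spencer \cite{cs}, and at large coupling for a class of monotone $f$ by Zhang \cite{zh}. For the skew-shift, Bourgain, Goldstein, and Schlag \cite{bgs} treat analytic $f$ at large coupling and most $\theta$. If a few energies may be discarded, the following condition on $f$ is enough.

\begin{definition}
 The function $f$ is non-degenerate if, for some $F, \alpha > 0$, the bound
 $\mu(|f - E| \leq \eps) \leq F\eps^\alpha$ holds for all $E \in \R$ and $\eps > 0$.
\end{definition}

\begin{theorem}[Kr\"uger {\cite[Theorems 2.3, 2.5, 3.5]{kr}}]\label{thm:large}
 Suppose that $f$ is non-degenerate and $\lambda > \lambda_0(F,\alpha)$. For every measure preserving $T$, the potential $\lambda f(T^n\omega)$ satisfies
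 $L(E) \geq \frac{1}{12}\log\lambda$
 for all $E\in\R$ outside a set of measure at most $\E^{-\lambda^{\alpha/2}}$.
\end{theorem}

We recover this in Section~\ref{sec:large}. Bounds of this kind also follow from the Thouless formula, see \cite{ss}. For high dimensional skew-shifts at small coupling, \cite{kr} supplies an initial estimate and a Wegner estimate. These are inputs to the criterion, and we do not revisit them.

\section{Statement of the results}

For a finite interval $\Lambda \subseteq \Z$, let $H_\Lambda$ be the restriction of $H$ to $\ell^2(\Lambda)$, and let $G_\Lambda(E,x,y)$ be the matrix entries of $(H_\Lambda - E)^{-1}$. Throughout, we fix $\gamma > 0$ and an integer $K \geq 1$. We write $[x]_+ = \max(x,0)$.

\begin{definition}\label{def:good}
 Let $\Lambda = [a-K+1, a+K-1]$. The site $a$ is good at the energy $E$ if $E \notin \spec(H_\Lambda)$ and
 \be
  |G_\Lambda(E, a, a \pm (K-1))| \leq \tfrac{1}{2}\E^{-\gamma K}
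 \ee
 for both signs. If not, it is bad at $E$.
\end{definition}

This is the normalization used in \cite[Section 8]{kr}. For a fixed potential and in the ergodic setting, respectively, we set
\be
 p_m(E) = \frac{1}{m}\#\{1 \leq l \leq m : lK \text{ is bad at } E\},
 \qquad
 p(E) = \mu(K \text{ is bad at } E).
\ee
Our basic estimate needs no smallness assumption.

\begin{theorem}\label{thm:int}
 For every potential $V$ and every $m \geq 1$,
 \be\label{eq:intA}
  \int_\R \Big[\Big(1 - 2p_m(E) - \frac{2}{m}\Big)\gamma - \frac{\log\|A(E,mK)\|}{mK}\Big]_+ dE
  \leq 12\Big(\gamma + \frac{1}{K}\Big)\E^{-\gamma K}.
 \ee
 In the ergodic setting,
 \be\label{eq:intB}
  \int_\R \big[(1 - 2p(E))\gamma - L(E)\big]_+ \, dE \leq 12\Big(\gamma + \frac{1}{K}\Big)\E^{-\gamma K}.
 \ee
\end{theorem}

The main theorem of \cite{kr}, in both its deterministic and its ergodic form, follows by Markov's inequality.

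\begin{theorem}[Kr\"uger {\cite[Theorems 3.2, 3.3]{kr}}]\label{thm:main}
 Let $0 < \sigma \leq \frac14$ and let $\mathcal{E}$ be an interval, with
 \be\label{eq:hyp}
  \gamma K \geq \max\Big(\frac{1}{\sigma}, \frac{25}{\sigma}\log\frac{1}{|\mathcal{E}|}\Big),
  \qquad
  \frac{\E^{\frac{8}{75}\sigma\gamma K}}{K^3} \geq \frac{2^{17}\E^3}{\sigma^4}.
 \ee
 \begin{enumerate}
  \item If $p_m(E) \leq \sigma$ on $\mathcal{E}$ and $m \geq \min(200, 2/\sigma)$, then
  \[
   \frac{1}{mK}\log\|A(E,mK)\| \geq \E^{-8\sigma - \frac{1}{99}}\gamma \quad\text{for } E \in \mathcal{E}_0.
  \]
  \item If $p(E) \leq \sigma$ on $\mathcal{E}$, then $L(E) \geq \E^{-8\sigma - \frac{1}{99}}\gamma$ for $E \in \mathcal{E}_0$.
 \end{enumerate}
 In each case $\mathcal{E}_0$ is a subset of $\mathcal{E}$ with
 \be\label{eq:size}
  |\mathcal{E}\setminus\mathcal{E}_0| \leq \frac{60}{\sigma}\E^{-\gamma K} \leq \E^{-\frac{8}{25}\sigma\gamma K}|\mathcal{E}|.
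 \ee
\end{theorem}

\begin{proof}
 Let $\mathcal{E}_0$ consist of the $E\in\mathcal{E}$ at which the integrand in \eqref{eq:intA}, respectively \eqref{eq:intB}, is at most $\sigma\gamma/4$. Since $\gamma K \geq 4$, the integral is at most $15\gamma\E^{-\gamma K}$, which gives the first inequality in \eqref{eq:size}. The second holds because \eqref{eq:hyp} implies $60/\sigma \leq \E^{\frac{8}{75}\sigma\gamma K}$ and $|\mathcal{E}| \geq \E^{-\frac{1}{25}\sigma\gamma K}$.

 In case (1) we have $\frac2m \leq \sigma + \frac{1}{100}$. So in both cases the growth rate on $\mathcal{E}_0$ is at least $(\frac{99}{100} - \frac{13}{4}\sigma)\gamma$. Finally, $\frac{99}{100} - \frac{13}{4}\sigma \geq \E^{-8\sigma - \frac{1}{99}}$ holds at $\sigma = 0$ and at $\sigma = \frac14$, and hence in between by convexity.
\end{proof}

The hypotheses are weaker than those in \cite{kr}, where a site counts as good only if it is good at all $E \in \mathcal{E}$ at once. The exceptional set is also smaller.

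The lower bound on $m$ in (1) is missing from the statement in \cite{kr}, but the proof there assumes that $m$ is large, and at least $200/\sigma$. Some such bound is necessary. Take $K = 1$, $\mathcal{E} = [0,1]$, $V(0) = 0$, and $V(n) = 3\E^\gamma$ for $n \geq 1$. Then $p_m = 0$ on $\mathcal{E}$, while $\frac1m\log\|A(E,m)\| \leq (1 - \frac1m)\gamma + O(1)$ as $\gamma\to\infty$. So the conclusion fails if $\frac1m > 8\sigma + \frac{1}{99}$.

No energies have to be removed if one has a Wegner estimate of the form
\be\label{eq:wegner}
 \mu\big(\dist(E, \spec(H_{\omega,[0,M-1]})) \leq \eps\big) \leq \frac{C M^\beta}{|\log\eps|^\rho},
 \qquad M \geq 1,\ 0 < \eps \leq \tfrac12.
\ee

\begin{theorem}[Kr\"uger {\cite[Theorem 3.12]{kr}}]\label{thm:wegner}
 Let $0 < \sigma \leq \frac14$ and $\gamma K \geq \log 2$. Suppose that $p(E) \leq \sigma$ and \eqref{eq:wegner} hold at some energy $E$, where $\beta \geq 0$ and
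 \be\label{eq:hypW}
  \rho \geq 3\beta + 3, \qquad \gamma^\rho K^{\rho-\beta}\sigma^{\rho-1} \geq 4\cdot 2^{\beta+\rho} C.
 \ee
 Then $L(E) \geq (1 - \frac52\sigma)\gamma \geq \E^{-4\sigma}\gamma$.
\end{theorem}

In \cite{kr} the constant in \eqref{eq:hypW} is larger, and the conclusion has a further factor $\E^{-1/99}$. The condition $\gamma K \geq \log 2$ says that $\eps = \E^{-\gamma K}$ is allowed in \eqref{eq:wegner}. It follows from \eqref{eq:hyp}. It is not listed in \cite[Theorem 3.12]{kr}, but is needed there too, since the first step of that proof uses \eqref{eq:wegner} with $\eps = 3\E^{-\sigma\gamma K}$.

The rest of the paper is arranged as follows. Sections~\ref{sec:sol} and \ref{sec:boole} prove Theorem~\ref{thm:int}, and so complete the proof of the main theorem. Section~\ref{sec:large} treats large coupling, and Section~\ref{sec:wegner} proves Theorem~\ref{thm:wegner}. From now on $\delta = \gamma K$.

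\section{The Dirichlet solution}\label{sec:sol}

Let $u(-1) = 0$, $u(0) = 1$, and $u(N) = \det(E - H_{[0,N-1]})$ for $N \geq 1$. Expanding the determinant shows that $Hu(n) = Eu(n)$ for $n \geq 0$. Up to sign, $u(N)$ is the upper left entry of $A(E,N)$, so
\be\label{eq:entry}
 \|A(E,N)\| \geq |u(N)|.
\ee
For $0 \leq a \leq b$, the operator $H_{[a,b]} - E$ maps the restriction of $u$ to $-u(a-1)e_a - u(b+1)e_b$, where $e_n$ is the standard basis. Hence, if $E \notin \spec(H_{[a,b]})$,
\be\label{eq:poisson}
 u(x) = -G_{[a,b]}(E,x,a)\,u(a-1) - G_{[a,b]}(E,x,b)\,u(b+1), \qquad x \in [a,b].
\ee

Suppose that $u(K), u(2K), \dots, u(mK)$ are nonzero, which excludes finitely many $E$. For $1 \leq l \leq m$ put
\[
 R_l = \left|\frac{u((l-1)K)}{u(lK)}\right|,
 \qquad
 \phi_l = \begin{cases} \log R_l & \text{if } R_l > \E^{\delta}, \\ 0 & \text{otherwise.}\end{cases}
\]
We apply \eqref{eq:poisson} twice. On $[0, lK-1]$ the first term vanishes, so
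\be\label{eq:ratio}
 R_l = |G_{[0,lK-1]}(E, (l-1)K, lK-1)|.
\ee
On $[(l-1)K+1, (l+1)K-1]$, with $x = lK$ and $l < m$, we find that
\be\label{eq:good}
 R_l + \frac{1}{R_{l+1}} \geq 2\E^{\delta} \qquad\text{if } lK \text{ is good at } E.
\ee

\begin{lemma}\label{lem:growth}
 For such $E$,
 \be\label{eq:growth}
  \frac{\log|u(mK)|}{mK} \geq \Big(1 - 2p_m(E) - \frac2m\Big)\gamma - \frac{3}{mK}\sum_{l=1}^m \phi_l.
 \ee
\end{lemma}

\begin{proof}
 Let $\chi_l = 1$ if $lK$ is bad at $E$, and $\chi_l = 0$ otherwise. By definition, $\log R_l \leq \delta + \phi_l$ for every $l$. We claim that, for $1 \leq l < m$,
 \[
  \log R_{l+1} \leq -\delta + 2\delta\chi_l + 2\phi_l + \phi_{l+1}.
 \]
 If $\chi_l = \phi_l = 0$, then $R_l \leq \E^\delta$, and \eqref{eq:good} gives $R_{l+1} \leq \E^{-\delta}$. In all other cases the right side is at least $\delta + \phi_{l+1}$. This proves the claim. Summing it over $l$ and adding $\log R_1 \leq \delta + \phi_1$ gives
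 \[
  -\log|u(mK)| = \sum_{l=1}^m \log R_l \leq -(m-2)\delta + 2\delta m\, p_m(E) + 3\sum_{l=1}^m\phi_l. \qedhere
 \]
\end{proof}

\section{Boole's lemma and the proof of Theorem~\ref{thm:int}}\label{sec:boole}

It remains to see that $\phi_l$ is small on average over $E$. We include the classical proof of the estimate we need.

\begin{lemma}[Boole \cite{bo}, Loomis \cite{lo}]\label{lem:boole}
 For every finite interval $\Lambda$, all $x,y\in\Lambda$, and $t > 0$,
 \be
  |\{E \in \R : |G_\Lambda(E,x,y)| > t\}| \leq \frac{4}{t}.
 \ee
\end{lemma}

\begin{proof}
 Consider first $g(E) = \sum_{j=1}^n c_j/(E_j - E)$ with distinct real $E_j$ and $c_j > 0$, and let $c = \sum_j c_j$. The function $g$ increases between its poles and vanishes at infinity. So $\{g > ct\}$ is a disjoint union of intervals $(x_j, E_j)$, where $x_1,\dots,x_n$ are the roots of the polynomial
 \[
  \Big(1 - \frac{g(E)}{ct}\Big)\prod_j (E - E_j) = E^n - \Big(\sum_j E_j - \frac1t\Big)E^{n-1} + \cdots.
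 \]
 Thus $|\{g > ct\}| = \sum_j (E_j - x_j) = 1/t$. By reflection, $|\{g < -ct\}| = 1/t$.

 Now $G_\Lambda(E,x,y) = \sum_j \psi_j(x)\psi_j(y)/(E_j - E)$, with real orthonormal eigenvectors $\psi_j$, and $\sum_j|\psi_j(x)\psi_j(y)| \leq 1$. Sorting the terms by sign gives $G_\Lambda = g_+ - g_-$, where each $g_\pm$ is zero or of the above form, and $c_+ + c_- \leq 1$. Outside a set of measure $4/t$ we have both bounds $|g_\pm| \leq c_\pm t$, and hence $|G_\Lambda| \leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
 By \eqref{eq:ratio} and Lemma~\ref{lem:boole},
 \[
  \int_\R \phi_l \, dE = \delta\,|\{R_l > \E^\delta\}| + \int_\delta^\infty |\{R_l > \E^s\}|\, ds \leq 4(\delta+1)\E^{-\delta}.
 \]
 By \eqref{eq:entry} and \eqref{eq:growth}, the integrand in \eqref{eq:intA} is at most $\frac{3}{mK}\sum_{l=1}^m\phi_l$ for all but finitely many $E$. This proves \eqref{eq:intA}.

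 In the ergodic setting, $\int p_m(E)\,d\mu = p(E)$ because $T$ preserves $\mu$. Integrate \eqref{eq:intA} over $\omega$. By Tonelli's theorem and the convexity of $[\,\cdot\,]_+$,
 \[
  \int_\R \Big[\Big(1 - 2p(E) - \frac2m\Big)\gamma - \int_\Omega\frac{\log\|A_\omega(E,mK)\|}{mK}\,d\mu\Big]_+ dE \leq 12\Big(\gamma+\frac1K\Big)\E^{-\gamma K}.
 \]
 Letting $m\to\infty$, Fatou's lemma gives \eqref{eq:intB}.
\end{proof}

\section{Large coupling: Proof of Theorem~\ref{thm:large}}\label{sec:large}

The initial estimate is the standard one, compare \cite[Proposition 3.4]{kr}. Take $K = \lfloor\lambda^{\alpha/2}/(8F)\rfloor$ and $\gamma = \frac13\log\lambda$, with $\lambda \geq 4^6$ so large that $\gamma K \geq 4$. Fix $E\in\R$ and let $\Lambda = [1,2K-1]$. Except with probability $2KF\lambda^{-\alpha/2} \leq \frac14$, we have $|V(n) - E| > \sqrt\lambda$ on all of $\Lambda$.

In that case, expand $(H_\Lambda - E)^{-1}$ in a Neumann series around its diagonal part. The term of order $k$ has norm at most $2^k\lambda^{-(k+1)/2}$, and it does not connect sites at distance greater than $k$. Therefore
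\[
 |G_\Lambda(E,K,K\pm(K-1))| \leq \sum_{k \geq K-1} 2^k\lambda^{-(k+1)/2} \leq \Big(\frac{2}{\sqrt\lambda}\Big)^K \leq \frac12\E^{-\gamma K}.
\]
So $p(E) \leq \frac14$ for every $E$. By \eqref{eq:intB} and Markov's inequality, $L(E) \geq \gamma/4$ outside a set of measure $60\lambda^{-K/3}$. For large $\lambda$ this is less than $\E^{-\lambda^{\alpha/2}}$. \qed

\section{The Wegner estimate: Proof of Theorem~\ref{thm:wegner}}\label{sec:wegner}

Here $E$ is fixed, and we average \eqref{eq:growth} over $\omega$ alone. Since \eqref{eq:wegner} deteriorates with $M$, we do so for one value of $m$, and then double the length repeatedly by Cramer's rule. Comparing successive dyadic lengths is a familiar device, see for example \cite{gs}.

By \eqref{eq:wegner}, almost surely $E$ is not an eigenvalue of any $H_{\omega,\Lambda}$. Set
\[
 D(N) = \int_\Omega\log|u_\omega(N)|\,d\mu, \qquad r_M(\omega) = \log\|(H_{\omega,[0,M-1]} - E)^{-1}\|.
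\]
The integrand in $D(N)$ is bounded above, so $D(N) \in [-\infty,\infty)$. Choose $m = \lfloor 2\sigma^{-3}\rfloor \geq \sigma^{-3}$ and $N_0 = mK$. By \eqref{eq:hypW},
\be\label{eq:q}
 q := \frac{C N_0^\beta}{\delta^\rho} \leq \frac{\sigma^{\rho-1-3\beta}}{4\cdot2^{\rho}} \leq \frac{\sigma^2}{32}.
\ee
Since $\delta \geq \log 2$, the estimate \eqref{eq:wegner} implies
\be\label{eq:tail}
 \mu(r_M > s) \leq q\,(M/N_0)^\beta(\delta/s)^\rho, \qquad s \geq \delta.
\ee

\begin{lemma}\label{lem:start}
 $D(N_0)/(N_0+1) \geq (1 - 2\sigma - \frac3m - 5q)\gamma$.
\end{lemma}

\begin{proof}
 By \eqref{eq:ratio}, $\log R_l \leq r_{lK}$. So for $l \leq m$, \eqref{eq:tail} and $\rho \geq 3$ give
 \[
  \int\phi_l\,d\mu \leq \delta q + \int_\delta^\infty q(\delta/s)^\rho\,ds \leq \tfrac32 q\delta.
 \]
 Integrating \eqref{eq:growth} yields $D(N_0)/N_0 \geq (1 - 2\sigma - \frac2m - 5q)\gamma$. The bracket lies in $(0,1)$, and $N_0/(N_0+1) \geq 1 - \frac1m$.
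\end{proof}

\begin{lemma}\label{lem:double}
 If $N \geq N_0$ and $M = 2N+1$, then $D(M) \geq 2D(N) - \frac32\delta(M/N_0)^{1/3}$.
\end{lemma}

\begin{proof}
 By Cramer's rule,
 \[
  \frac{|u_\omega(N)|\,|u_{T^{N+1}\omega}(N)|}{|u_\omega(M)|} = |G_{\omega,[0,2N]}(E,N,N)| \leq \E^{r_M(\omega)},
 \]
 so $D(M) \geq 2D(N) - \int [r_M]_+\,d\mu$. Put $t = \delta(M/N_0)^{1/3}$. As $\beta \leq \rho/3$ and $q \leq 1$, \eqref{eq:tail} gives $\mu(r_M > s) \leq (t/s)^\rho$ for $s \geq t$. Hence $\int [r_M]_+\,d\mu \leq t + t/(\rho-1) \leq \frac32 t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wegner}]
 Let $N_j = 2N_{j-1}+1$, so that $N_j + 1 = 2(N_{j-1}+1)$ and $N_j \geq 2^jN_0$. By Lemma~\ref{lem:double},
 \[
  \frac{D(N_j)}{N_j+1} \geq \frac{D(N_{j-1})}{N_{j-1}+1} - \frac{3\gamma}{2m}\,2^{-2j/3}.
 \]
 Over all $j \geq 1$, the losses add up to less than $3\gamma/m$. From \eqref{eq:entry} and Lemma~\ref{lem:start} we obtain
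 \[
  L(E) \geq \limsup_{j\to\infty}\frac{D(N_j)}{N_j+1} \geq \Big(1 - 2\sigma - \frac6m - 5q\Big)\gamma \geq \Big(1 - \frac52\sigma\Big)\gamma,
 \]
 because $\frac6m \leq 6\sigma^3 \leq \frac38\sigma$ and $5q \leq \frac18\sigma$ by \eqref{eq:q}. Finally, $1 - \frac52\sigma \geq \E^{-4\sigma}$ holds at $\sigma = 0$ and at $\sigma = \frac14$, and hence in between.
\end{proof}

\end{document}
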